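\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\Hypc}{\mathsf{H}^{\mathrm c}}
\newcommand{\Coh}{\mathsf{C}}
\newcommand{\Cohc}{\mathsf{C}^{\mathrm c}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\NEXP}{\mathbf{NEXP}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\guess}{\mathrm{guess}}
\newcommand{\query}{\mathrm{query}}

\title{The Complexity of Coherent and Hypercoherent Validity\\
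in Multiplicative-Additive Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hypercoherences refine coherence spaces so as to reject the standard
examples of non-sequential behaviour. This makes them a candidate for a semantic
correctness criterion in multiplicative-additive linear logic ($\MALL$). Pagani
conjectured that a proof structure whose linkings are multiplicative proof nets
comes from a sequent proof as soon as it denotes a hyperclique.

We show that the conjecture fails already at the level of provability: there is
a sequent that carries such a proof structure and has no proof at all, even with
mix. We then determine how far apart the two notions are. Provability in $\MALL$
is $\PSPACE$-complete, but the existence of a semantically correct proof
structure is $\NEXP$-complete. This holds for hypercoherences and for coherence
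spaces, with or without the condition on linkings, and the lower bound applies
to every set of sequents lying between these variants. We also derive
consequences for deductive systems that would axiomatize them.
\end{abstract}

\tableofcontents

\section{Introduction}

Linear logic was found by analysing coherence spaces~\cite{Gir87}, and it is
natural to ask how much of the logic can be recovered from that semantics. A
precise form of the question uses \emph{proof structures}. These are candidate
proofs that can be interpreted in the model whether or not they come from the
sequent calculus. One asks whether those with a legitimate interpretation are
the actual proofs.

For multiplicative linear logic ($\MLL$) the answer is yes. Retor\'e showed that
a proof structure always denotes a clique exactly when its switchings are
acyclic~\cite{Ret97}. If the switchings are also required to be connected, one
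gets back the proofs of $\MLL$~\cite{DR89}. The additives spoil this
correspondence, since coherence spaces accept proof structures modelled on
Berry's non-sequential Gustave function. Ehrhard's
\emph{hypercoherences}~\cite{Ehr93} reject these examples by testing all finite
sets of points, and not only pairs.

Pagani~\cite{Pag06} studied hypercoherences on the proof structures of Hughes
and van Glabbeek~\cite{HvG05}. He found one that denotes a hyperclique without
being sequentializable. Its linkings are disconnected, and he conjectured that
this is the only thing that can go wrong:
\begin{quote}
If every linking of a proof structure is an $\MLL$ proof net, and the structure
denotes a hyperclique under every interpretation, then it comes from a $\MALL$
proof.
\end{quote}
Tranquilli~\cite{Tra08} then characterized the structures that denote
hypercliques by a condition on oriented cycles, and left the conjecture open.

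The conjecture has a much weaker consequence, which speaks only of sequents. Call
a sequent \emph{valid} if it carries some proof structure satisfying the two
hypotheses. Is every valid sequent provable? A non-sequentializable structure
does not settle this, because its conclusion may have other proofs. This weaker
question is the one that decides whether hypercoherences describe the theorems
of $\MALL$, and it is the subject of this paper. We answer it negatively, and we
show that validity is $\NEXP$-complete, while provability is
$\PSPACE$-complete~\cite{LMSS92}.

The plan of comparing complexities comes from the work of Nguy\~{\^e}n and Stra\ss burger on pomset
logic~\cite{NS23}. They compared a logic read off from coherence spaces with a
deductive system, $\BV$, that was believed to match it, and they separated the
two by their complexity. Their lower bound superposes two digraphs on one set of
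vertices. Each is acyclic, so each is easy on its own, and the hardness comes
from having to satisfy both at once. Our lower bound resembles theirs in that it
superposes sequent proofs. A sequent proof puts the additive choices in a sequential
order, which is why it can express no more than a quantified Boolean formula. We
observe that hypercoherences accept the union of several proofs that use
\emph{different} orders, provided that they agree where they overlap. Two
incompatible orders together express a Henkin quantifier.

Our results are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} recalls proof structures and hypercoherences, and
  defines four notions of validity.
\item Section~\ref{sec:superposing} proves the superposition lemma and uses it
  to translate Henkin quantifiers into sequents (Theorem~\ref{thm:encoding}).
\item Section~\ref{sec:comparing} gives a valid sequent that is not provable
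  (Theorem~\ref{thm:separation}). No complexity assumption is involved.
\item Section~\ref{sec:complexity} shows that all four notions are
  $\NEXP$-complete (Theorem~\ref{thm:nexp}), and explains what this rules out
  for deductive systems.
\end{itemize}

\section{Preliminaries on $\MALL$ and Hypercoherences}\label{sec:prelim}

\subsection{Formulas, Sequents and Proof Structures}

We work without units. The \emph{formulas} are generated from propositional
variables by
\[
A,B\quad::=\quad a\mid a^\perp\mid A\otimes B\mid A\parr B\mid A\oplus B\mid
A\with B .
\]
The connectives $\oplus$ and $\with$ are \emph{additive}. Iterated connectives
are bracketed in some fixed way. A \emph{sequent} is a non-empty finite multiset
of formulas. We view it as a forest of syntax trees, and its \emph{size} is the
number of vertices of this forest. The rules of $\MALL$ are
\[
\frac{}{\vdash a,a^\perp}\qquad
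\frac{\vdash\Gamma,A\quad\vdash B,\Delta}{\vdash\Gamma,A\otimes B,\Delta}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\qquad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_0\oplus A_1}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}
\]
The \emph{mix} rule infers $\vdash\Gamma,\Delta$ from $\vdash\Gamma$ and
$\vdash\Delta$. It is only present when we say so. Cut is admissible with or
without mix, so all our proofs are cut-free.

\begin{defi}[\cite{HvG05}]
A \emph{resolution} of a sequent $\Gamma$ is obtained by going from the roots to
the leaves and deleting one argument of each additive connective met on the way.
A \emph{linking} is a resolution together with a partition of its leaves into
pairs $\{a,a^\perp\}$, called \emph{links}.

A \emph{valuation} $v$ selects one argument of every occurrence of $\with$ in
$\Gamma$. A linking is \emph{compatible} with $v$ if each $\with$ in its
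resolution keeps the selected argument. A \emph{proof structure} is a set
$\theta$ of linkings such that every valuation $v$ is compatible with exactly
one of them, which we write $\theta(v)$.
\end{defi}

A proof $\pi$ of $\Gamma$ defines a proof structure $\theta_\pi$. Given $v$, keep
above each $\with$-rule of $\pi$ the premise selected by $v$. The remaining
additive rules give the resolution of $\theta_\pi(v)$, and the remaining axioms
give its links.

\begin{defi}
A proof structure is \emph{sequentializable} if it is $\theta_\pi$ for some
$\MALL$ proof $\pi$. It is \emph{connected} if each of its linkings is an $\MLL$
proof net. This means that the graph formed by the resolution and the links
becomes a tree whenever one argument edge of each $\parr$ is erased.
\end{defi}

Sequentializable proof structures are connected~\cite{DR89,HvG05}.

\subsection{Hypercoherences and Validity}

It is convenient to present hypercoherences by signs. The coherent sets
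of~\cite{Ehr93} are those with sign $+$ or $0$.

\begin{defi}
A \emph{hypercoherence} $X$ is a set $|X|$, its \emph{web}, with a \emph{sign} in
$\{+,0,-\}$ for each non-empty finite $u\subseteq|X|$. The sign is $0$ exactly
when $u$ is a singleton. The connectives act as follows.
\begin{itemize}
\item $X^\perp$ has the web of $X$ and the opposite signs.
\item $X\otimes Y$ has the web $|X|\times|Y|$. A set has sign $-$ if one of its
  two projections has sign $-$. Otherwise it has sign $+$, unless it is a
  singleton.
\item $X\parr Y$ has the web $|X|\times|Y|$. A set has sign $+$ if one of its
  two projections has sign $+$. Otherwise it has sign $-$, unless it is a
  singleton.
\item $X\with Y$ and $X\oplus Y$ have the disjoint union of $|X|$ and $|Y|$ as
  web. A set that meets both components has sign $+$ in $X\with Y$ and sign $-$
  in $X\oplus Y$. A set inside one component keeps its sign.
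\end{itemize}
A subset of the web is a \emph{hyperclique} if none of its non-empty finite
subsets has sign $-$. It is a \emph{clique} if none of its two-element subsets
has sign $-$.
\end{defi}

On sets with at most two elements these clauses are those of coherence spaces,
so the word ``clique'' has its usual meaning.

An \emph{interpretation} $I$ assigns a hypercoherence to every variable. It
extends to formulas, and a sequent is interpreted as the par of its formulas. An
\emph{experiment} is a linking in which every link $\{a,a^\perp\}$ is labelled by
a point of $|I(a)|$. The resolution and the labels together form a point of the
web of $\Gamma$, the \emph{result} of the experiment. We write $\sem{\theta}_I$
for the set of results of all experiments on linkings of $\theta$.

\begin{defi}
A proof structure $\theta$ is \emph{hypercoherent} if $\sem\theta_I$ is a
hyperclique for every $I$. It is \emph{coherent} if $\sem\theta_I$ is a clique
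for every $I$.
\end{defi}

The set $\sem{\theta_\pi}_I$ is the usual interpretation of the proof $\pi$. The
soundness of the model therefore reads as follows.

\begin{thm}[Ehrhard~\cite{Ehr93}]\label{thm:ehrhard}
Every sequentializable proof structure is hypercoherent.
\end{thm}

\begin{defi}
We write $\Hyp$ for the set of sequents that have a hypercoherent proof
structure, and $\Coh$ for the set of those that have a coherent one. The sets
$\Hypc$ and $\Cohc$ are defined in the same way, with the structure also required
to be connected. A sequent is \emph{valid} if it belongs to $\Hypc$.
\end{defi}

Identifying $\MALL$ with its set of provable sequents, we have
\[
\MALL\subseteq\Hypc\subseteq\Hyp\subseteq\Coh
\qquad\text{and}\qquad
\Hypc\subseteq\Cohc\subseteq\Coh .
\]
Pagani's conjecture would give $\MALL=\Hypc$.

\section{Superposing Sequent Proofs}\label{sec:superposing}

We begin with two lemmas. The first produces hypercoherent structures, and the
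second restricts what a coherent structure can do. We then build a family of
sequents on which these two bounds meet.

\subsection{Two Lemmas on Signs}

Suppose that one of the formulas of $\Gamma$ has the shape
\begin{equation}\label{eq:shape}
S=\big((P_0\with P_1)\parr A\big)\otimes\big((Q_0\with Q_1)\parr B\big).
\end{equation}
Call the two displayed occurrences of $\with$ respectively $p$ and $q$. Both
belong to every resolution. For $b\in\{0,1\}$, let $\Gamma[p{=}b]$ be the sequent
in which $P_0\with P_1$ is replaced by $P_b$. If $\theta$ is a proof structure on
$\Gamma$, then its linkings that keep $P_b$ form a proof structure
$\theta[p{=}b]$ on $\Gamma[p{=}b]$. We define $\theta[q{=}b]$ likewise.

\begin{lem}[Superposition]\label{lem:superposition}
If $\theta[p{=}0]$, $\theta[p{=}1]$, $\theta[q{=}0]$ and $\theta[q{=}1]$ are all
sequentializable, then $\theta$ is connected and hypercoherent.
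\end{lem}
\begin{proof}
Each linking of $\theta$ belongs to $\theta[p{=}0]$ or to $\theta[p{=}1]$, so it
is an $\MLL$ proof net.

Let $u\subseteq\sem\theta_I$ be finite and non-empty. Suppose first that $u$ meets
both components at $p$ and both components at $q$. Its projections to
$P_0\with P_1$ and $Q_0\with Q_1$ then have sign $+$. This sign passes to the two
factors of $S$, then to $S$, and then to $\Gamma$.

Otherwise all points of $u$ agree at $p$ or all agree at $q$. Say that they all
keep $P_b$. Then $u$ is a subset of $\sem{\theta[p{=}b]}_I$, and it has the same
sign in $\Gamma$ as in $\Gamma[p{=}b]$. By Theorem~\ref{thm:ehrhard}, this sign
is not $-$.
\end{proof}

The four proofs in this lemma may apply their rules in unrelated orders. They
only have to produce the same linkings on the valuations that they share.

\begin{lem}[Flipping]\label{lem:flip}
Let $\theta$ be a coherent proof structure on $\Gamma$, and let $A\otimes B$ or
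$B\otimes A$ be one of the formulas of $\Gamma$. If the valuations $v$ and $v'$
differ only at one $\with$, located in $A$, then $\theta(v)$ and $\theta(v')$
have the same resolution on $B$.
\end{lem}
\begin{proof}
Interpret every variable by the one-point hypercoherence. Each linking then has a
single experiment. Let $u$ consist of the results for $\theta(v)$ and
$\theta(v')$.

Consider a subformula that belongs to both resolutions and does not contain the
flipped $\with$. By induction, the projection of $u$ to it does not have sign
$+$. Indeed, literals give $0$, a $\oplus$ resolved in two ways gives $-$, a
$\with$ is resolved in the same way twice, and in the remaining cases the sign
$+$ can only be inherited from an argument.

If the two resolutions differ on $B$, then the projection to $B$ is not a
singleton, so it has sign $-$. Hence the projection to the tensor has sign $-$.
No other formula of $\Gamma$ gives $+$, so $u$ has sign $-$. This contradicts
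coherence.
\end{proof}

\subsection{From Henkin Quantifiers to Sequents}

Put $D=\{0,1,2\}$. An \emph{instance} is a circuit computing a predicate
$\varphi(x_0,x_1,y_0,y_1)$, where $x_0,x_1\in\{0,1\}^n$, $n\ge1$, and
$y_0,y_1\in D$. A \emph{solution} is a pair of functions
$f_0,f_1\colon\{0,1\}^n\to D$ such that
\[
\varphi\big(x_0,x_1,f_0(x_0),f_1(x_1)\big)\qquad\text{for all }x_0,x_1 .
\]
The existence of a solution is a statement with a Henkin
quantifier~\cite{Hen61}: each $y_j$ may depend on $x_j$ but not on $x_{1-j}$. The
rest of this section proves the following theorem.

\begin{thm}\label{thm:encoding}
From an instance $\varphi$ one can compute in polynomial time a sequent
$\Gamma_\varphi$ such that the following are equivalent:
\begin{enumerate}
\item $\varphi$ has a solution;
\item $\Gamma_\varphi\in\Hypc$;
\item $\Gamma_\varphi\in\Coh$.
\end{enumerate}
\end{thm}

\paragraph{The idea}
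Think of the $\with$s as bits chosen by an opponent, and of the $\oplus$s as our
replies. By Lemma~\ref{lem:flip}, a reply placed in a tensor with a bit cannot
depend on that bit. We say that the reply \emph{locks} the bit. The direct
encoding would lock $x_1$ by $y_0$ and $x_0$ by $y_1$. But then neither $x_0$ nor
$x_1$ could be examined first, and Lemma~\ref{lem:superposition} would not apply.

We therefore make these two locks conditional. The first can only be active when
$p=0$, and the second when $p=1$. Once $p$ is fixed, we can follow one of the two
orders
\[
\forall x_0\,\exists y_0\,\forall x_1\,\exists y_1
\qquad\text{and}\qquad
\forall x_1\,\exists y_1\,\forall x_0\,\exists y_0 .
\]
We also need a sequential order when $q$ is fixed and $p$ is not. For this we add
two bits $e_0,e_1$. Fixing $q=b$ unlocks $e_b$, and the value of $e_b$ disables
one of the two conditional locks.

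Finally, two bits $m_0,m_1$ distinguish the valuations on which the conditional
locks may be active from those on which the different orders are compared. When
$m_0=m_1=1$, the replies $y_0,y_1$ are made independent of $p,q,e_0,e_1$. This
forces both orders to compute the same replies.

\paragraph{The construction}
A \emph{wire} $\alpha$ has a finite set of values, and a propositional variable
$\alpha[d]$ for each value $d$. All these variables are distinct. A leaf
$\alpha[d]^\perp$ \emph{emits} $d$ on $\alpha$, and a leaf $\alpha[d]$
\emph{reads} $d$ on $\alpha$. We use two patterns of formulas:
\begin{align*}
\guess(\alpha_1,\dots,\alpha_k)&=\bigoplus_d\big(\alpha_1[d]^\perp\parr\dots
  \parr\alpha_k[d]^\perp\big),\\
\query(\ell;\beta_1,\dots,\beta_k)&=\Big(\bigoplus_d\ell[d]\Big)\otimes
  \Big((\beta_1[0]^\perp\with\beta_1[1]^\perp)\parr\dots\parr
  (\beta_k[0]^\perp\with\beta_k[1]^\perp)\Big).
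\end{align*}
In a guess, the wires $\alpha_i$ have the same set of values. In a query, the
$\beta_i$ are Boolean, and the left factor is called the \emph{lock}. For
$j\in\{0,1\}$ we set
\[
\begin{array}{lll}
Y_j=\guess(y_j,y_j',\hat y_j,\check y_j)&\text{with values in }D,\qquad&
  M_j=\query(y_j';m_j),\\[.5ex]
Z_j=\guess(z_j,z_j')&\text{with values in }D,&
  X_j=\query(z_j';x_{j,1},\dots,x_{j,n}),\\[.5ex]
T_j=\guess(t_j,t_j')&\text{with values in }D^2,&
  E_j=\query(t_j';e_j).
\end{array}
\]

The circuit $\varphi$ takes its inputs on the wires $x_{j,i}$ and $\check y_j$,
and has a Boolean output wire $o$. Its internal wires are fresh. After a
polynomial time transformation, we may assume that its wires have values in
$\{0,1\}$ or $D$, that every gate has one or two inputs and one or two outputs,
and that every wire other than $o$ enters exactly one gate. A gate with inputs
$\alpha_1,\alpha_2$ and outputs $\gamma_1,\gamma_2$, computing the functions
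$g_1,g_2$, is represented by
\[
\bigoplus_{d_1,d_2}\Big(\big(\alpha_1[d_1]\otimes\alpha_2[d_2]\big)\otimes
\big(\gamma_1[g_1(d_1,d_2)]^\perp\parr\gamma_2[g_2(d_1,d_2)]^\perp\big)\Big).
\]
Gates with fewer wires are treated in the same way.

It remains to define a formula of the shape~\eqref{eq:shape}. A \emph{row} assigns
values to some wires, and we identify it with the tensor of the literals that
read these values. The six wires $\hat y_0,\hat y_1,t_0,t_1,e_0,e_1$ are called
\emph{floating}. We write $m$ for $(m_0,m_1)$, and $\kappa_j$ for the condition
\[
\kappa_j:\qquad p=e_0=e_1=j\quad\text{and}\quad m_j=0 .
\]
Let $V_0$ be the $\oplus$ of the following rows:
\begin{itemize}
\item the \emph{short} rows, which read $p,m_0,m_1,y_0,y_1,z_0,z_1,o$, with $o=1$
  and $m=(1,1)$;
\item the \emph{long} rows, which read these wires and all the floating ones,
  with $o=1$ and $m\neq(1,1)$, and which satisfy
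  \begin{equation}\label{eq:C0}
  \kappa_j\;\Longrightarrow\;z_{1-j}=y_j\qquad\text{for }j=0,1 .
  \end{equation}
\end{itemize}
Let $V_1$ be the $\oplus$ of the following rows:
\begin{itemize}
\item the two \emph{short} rows $q[0]$ and $q[1]$;
\item the \emph{long} rows, which read $q$ and all the floating wires, and which
  satisfy
  \begin{equation}\label{eq:C1}
  t_{1-q}=(\hat y_0,\hat y_1).
  \end{equation}
\end{itemize}
Neither $V_0$ nor $V_1$ depends on $\varphi$. We put
\[
S=\big((p[0]^\perp\with p[1]^\perp)\parr V_0\big)\otimes
  \big((q[0]^\perp\with q[1]^\perp)\parr V_1\big).
\]
The sequent $\Gamma_\varphi$ consists of $S$, of the twelve formulas
$X_j,M_j,E_j,Y_j,Z_j,T_j$, and of the gates. It is computable in polynomial time.

No $\with$ of $\Gamma_\varphi$ lies in an argument of an additive connective. We
can therefore identify a valuation with the tuple $(x_0,x_1,m_0,m_1,e_0,e_1,p,q)$
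of the bits that it emits.

\begin{lem}\label{lem:wires}
Every resolution of $\Gamma_\varphi$ emits exactly one value on each wire. It
carries a linking if and only if each wire is read exactly once, with the value
emitted, and this linking is then unique. In any linking:
\begin{enumerate}
\item $\varphi(x_0,x_1,y_0,y_1)$ holds;
\item if $m=(1,1)$, then the row of $V_0$ is short and the row of $V_1$ is long;
\item if $m\ne(1,1)$, then the row of $V_0$ is long and the row of $V_1$ is short.
\end{enumerate}
Moreover, a linking is determined by the values of the wires.
\end{lem}
\begin{proof}
Each wire is emitted by exactly one formula, and exactly once in each resolution
of that formula. A link joins an emission to a reading of the same value on the
same wire. This gives the first two assertions.

In a linking, the gates evaluate the circuit on $x_0,x_1$ and on
$\check y_j=y_j$, and every row of $V_0$ reads $o=1$. This proves~(1). The floating
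wires are read only by long rows, so exactly one of the two chosen rows is long.
The row of $V_0$ is long exactly when $m\neq(1,1)$, which proves (2) and~(3).

Finally, the values of the wires determine the choice made in every guess, query
and gate, and at $p$ and $q$. By (2) and (3), they also determine the two rows.
\end{proof}

The implication from (2) to (3) in Theorem~\ref{thm:encoding} is trivial. The
next two subsections prove the other two.

\subsection{A Coherent Structure Yields a Solution}

\begin{prop}\label{prop:sound}
If $\Gamma_\varphi$ has a coherent proof structure, then $\varphi$ has a solution.
\end{prop}
\begin{proof}
Let $\theta$ be such a structure. Through $v\mapsto\theta(v)$, the value of each
wire is a function of the valuation. The wires of one guess all have the same
value. Lemma~\ref{lem:flip}, applied to the queries and to $S$, gives:
\begin{enumerate}
\item[(a)] flipping $m_j$ does not change $y_j$;
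\item[(b)] flipping a bit of $x_j$ does not change $z_j$;
\item[(c)] flipping $e_j$ does not change $t_j$;
\item[(d)] flipping $p$ does not change the row of $V_1$, and flipping $q$ does
  not change the row of $V_0$.
\end{enumerate}

Consider first the valuations with $m=(1,1)$, and write $y=(y_0,y_1)$. The row of
$V_0$ reads $y_0,y_1$. The row of $V_1$ is long, so it reads $\hat y_0,\hat y_1$.
By (d), $y$ depends neither on $p$ nor on $q$. When $q=1-j$, we have $t_j=y$
by~\eqref{eq:C1}, so (c) shows that flipping $e_j$ does not change $y$. Since $y$
does not depend on $q$, this is also true when $q=j$. Hence there are functions
$g_0,g_1$ such that $y_j=g_j(x_0,x_1)$ on all valuations with $m=(1,1)$.

Now fix $j$. Take a valuation $v$ with $m=(1,1)$ and $p=e_0=e_1=j$, and let $v'$
be obtained from it by flipping $m_j$. Then $v'$ satisfies $\kappa_j$, and the
row of $V_0$ in $\theta(v')$ is long. By (a) and~\eqref{eq:C0},
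\[
g_j(x_0,x_1)=y_j(v)=y_j(v')=z_{1-j}(v').
\]
By (b), the right-hand side does not change when we vary $x_{1-j}$. So
$g_j(x_0,x_1)=f_j(x_j)$ for some function $f_j$. By Lemma~\ref{lem:wires}(1), the
pair $(f_0,f_1)$ is a solution.
\end{proof}

\subsection{A Solution Yields a Connected Hypercoherent Structure}

Let $f=(f_0,f_1)$ be a solution. For each valuation we choose the guesses
\begin{equation}\label{eq:strategy}
y_j=f_j(x_j),\qquad
z_{1-j}=\begin{cases}y_j&\text{if }\kappa_j,\\0&\text{otherwise,}\end{cases}
\qquad
t_j=\begin{cases}(y_0,y_1)&\text{if }m=(1,1)\text{ and }q\neq j,\\
(0,0)&\text{otherwise,}\end{cases}
\end{equation}
and we give the wires of the circuit the values that it computes. Then $o=1$.
Condition~\eqref{eq:C0} holds, and so does~\eqref{eq:C1} when $m=(1,1)$. Thus the
rows prescribed by Lemma~\ref{lem:wires}(2,3) exist, and we get one linking for
each valuation. These linkings form a proof structure $\theta_f$.

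\begin{prop}\label{prop:complete}
The proof structure $\theta_f$ is connected and hypercoherent.
\end{prop}
\begin{proof}
Fix one of the bits $p,q$ to a value $b$. By Lemma~\ref{lem:superposition}, it
suffices to sequentialize the corresponding restriction of $\theta_f$. We build a
proof from the root upwards. At any point, a bit is \emph{known} if it is the
fixed one, or if its $\with$-rule occurs on the branch below. We use five
operations.
\begin{itemize}
\item \emph{Make a guess.} This is allowed when its value in~\eqref{eq:strategy}
  is determined by the known bits. We select that summand and apply
  $\parr$-rules, which adds the emitted literals to the sequent.
\item \emph{Open a query.} This is allowed when a literal $\ell[d]^\perp$ for its
  lock is present. We apply the $\otimes$-rule. The left premise consists of the
  lock and this literal, and is proved by $\oplus$-rules and an axiom. In the
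  right premise we apply the $\parr$-rules and the $\with$-rules, and we continue
  in each of the resulting branches.
\item \emph{Evaluate the circuit.} This is allowed when literals for all its
  inputs are present. We treat the gates in topological order. For each gate we
  select the summand given by its input literals and apply the $\otimes$-rule.
  The left premise receives these literals and is proved at once. In the right
  premise we release the output literals.
\item \emph{Split $S$.} We apply the $\otimes$-rule, with a distribution of the
  context to be specified. On each side we apply the $\parr$-rule, and then the
  $\with$-rule unless that bit is the fixed one. Afterwards $p$ is known on the
  left and $q$ is known on the right.
\item \emph{Close.} When a sequent consists of $V_0$ or $V_1$ and the duals of the
  literals of one of its rows, we select that row and finish with $\otimes$-rules
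  and axioms.
\end{itemize}
To \emph{play round $j$} means to guess $Z_j$, open $X_j$, guess $Y_j$ and open
$M_j$, in this order. This is possible as soon as $z_j$ is determined, and it
makes $x_j$ and $m_j$ known. To \emph{clear $E_k$} means to guess $T_k$ and open
$E_k$. This is possible as soon as $t_k$ is determined, and it makes $e_k$ known.

We start by choosing an index $j$. If the fixed bit is $p$, let $j=b$. If it is
$q$, then $t_b=(0,0)$, so we clear $E_b$ and let $j=e_b$. In both cases
$\kappa_{1-j}$ is known to be false. Hence $z_j=0$, and we play round $j$. There
are now two cases.
\begin{itemize}
\item $m_j=0$. Then $t_0=t_1=(0,0)$, and we clear the remaining $E_k$. We split
  $S$, sending the whole context to the left. The right side closes with a short
  row. On the left, the bits $p,e_0,e_1,m_j$ and $x_j$ are all known, so
  $z_{1-j}$ is determined. There we play round $1-j$, evaluate the circuit, and
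  close with a long row.
\item $m_j=1$. Then $\kappa_j$ is false, so $z_{1-j}=0$, and we play round $1-j$.
  There are two subcases.
  \begin{itemize}
  \item $m_{1-j}=0$. Again $t_0=t_1=(0,0)$. We clear the remaining $E_k$ and split
    $S$, sending the whole context to the left. The right side closes with a
    short row. On the left we evaluate the circuit and close with a long row.
  \item $m_{1-j}=1$. We split $S$. The right side receives the remaining formulas
    $T_k$ and $E_k$, and all literals already emitted on floating wires. The left
    side receives everything else. On the left we evaluate the circuit and close
    with a short row. On the right, $q,m,x_0,x_1$ are known, so $t_0$ and $t_1$ are
    determined. There we clear the remaining $E_k$ and close with a long row.
  \end{itemize}
\end{itemize}
At each closing step, the primed wires have been consumed by the locks, and the
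wires of the circuit other than $o$ by the gates. What remains is one literal for
each wire of the stated kind of row. Its value is the one prescribed by
$\theta_f$, so the required row exists and the step succeeds.

We have thus obtained a proof. Every guess in it agrees with~\eqref{eq:strategy}
on all valuations that extend the bits known when it is made. So, for each
valuation with the fixed bit equal to $b$, its linking gives all wires the same
values as $\theta_f$. By Lemma~\ref{lem:wires}, the two linkings are equal.
\end{proof}

Propositions~\ref{prop:sound} and~\ref{prop:complete} together prove
Theorem~\ref{thm:encoding}.

\begin{rem}
The sequents $\Gamma_\varphi$ are one-sided forms of intuitionistic sequents. The
formula $S$ is the goal
$((p[0]\oplus p[1])\multimap V_0)\otimes((q[0]\oplus q[1])\multimap V_1)$. Every
other formula is the dual of a hypothesis built from variables with
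$\otimes,\oplus,\with,\multimap$. The separation and the lower bounds below
therefore hold already for sequents of this form.
\end{rem}

\section{Comparing $\MALL$ and Hypercoherent Validity}\label{sec:comparing}

We can now give a valid sequent that is not provable. Take $n=1$, and let
$\varphi_0$ be the predicate
\[
y_0=x_0\quad\text{and}\quad y_1=x_1,
\]
computed by two comparison gates and one conjunction gate. It has the solution
$f_j(x)=x$, so $\Gamma_{\varphi_0}$ is valid by Theorem~\ref{thm:encoding}.

\begin{prop}\label{prop:unprovable}
The sequent $\Gamma_{\varphi_0}$ is not provable in $\MALL$, even with mix.
\end{prop}
\begin{proof}
Suppose that $\pi$ is a proof. By Lemma~\ref{lem:wires}(1), every linking of
$\theta_\pi$ satisfies $y_j=x_j$. This has two consequences.
\begin{enumerate}
\item[(a)] None of the six locks reads the same value in all linkings. Indeed,
  $y_j'=x_j$ always. Next, $z_{1-j}'=x_j$ whenever $\kappa_j$ holds. Finally,
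  $t_j'=(x_0,x_1)$ whenever $m=(1,1)$ and $q\neq j$.
\item[(b)] When $m=(1,1)$, flipping $x_0$ changes both the row of $V_0$ and the
  row of $V_1$.
\end{enumerate}

Call $S$ and the six queries the \emph{main} formulas. We walk up from the root of
$\pi$ and maintain the following invariant. No $\with$-rule has been crossed, the
current sequent contains a main formula, and every $\with$ in the current sequent
lies inside a main formula of that sequent. The invariant holds at the root. It
implies that the next rule is neither an axiom nor a $\with$-rule, and that this
rule is kept in the construction of $\theta_\pi(v)$ for every $v$. There are
three cases.
\begin{itemize}
\item The rule does not decompose a main formula. This includes mix. We move to a
  premise that contains a main formula.
\item The rule is the $\otimes$-rule of a query. Consider the premise containing
  its lock. If this premise contained no main formula, it would contain no
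  $\with$. Its subproof would then resolve the lock in the same way for all
  valuations, contrary to~(a). So it contains a main formula, and we move to it.
\item The rule is the $\otimes$-rule of $S$. The $\with$ that emits $x_0$ occurs
  in at most one of the two premises. The row selected by the subproof of a
  premise that does not contain it is independent of $x_0$. This
  contradicts~(b).
\end{itemize}
The third case is impossible, and the first two preserve the invariant. So the
walk never ends, which is absurd because $\pi$ is finite.
\end{proof}

\begin{thm}\label{thm:separation}
The inclusion $\MALL\subseteq\Hypc$ is strict. In particular, Pagani's conjecture
is false, and it stays false if its conclusion is weakened to the provability of
the sequent in $\MALL$ with mix.
\end{thm}
\begin{proof}
The sequent $\Gamma_{\varphi_0}$ belongs to $\Hypc$ by
Theorem~\ref{thm:encoding}, and it is unprovable by
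Proposition~\ref{prop:unprovable}.
\end{proof}

\section{Complexity of Validity}\label{sec:complexity}

One might hope that $\Gamma_{\varphi_0}$ reveals a missing rule, and that a modest
extension of $\MALL$ captures validity. The complexity of the problem shows that
the difference is much larger.

\begin{thm}\label{thm:nexp}
Each of the sets $\Hypc$, $\Hyp$, $\Cohc$ and $\Coh$ is $\NEXP$-complete.
\end{thm}

Here $\NEXP$ is nondeterministic time $2^{N^{O(1)}}$, and reductions are
polynomial time many-one reductions. We prove membership first.

\subsection{Validity is in $\NEXP$}

Hypercoherence of a proof structure quantifies over all interpretations and all
finite sets of experiments. We need to bound these quantifiers.

Let $\mathcal E$ be a non-empty finite set of experiments. A vertex of $\Gamma$ is
\emph{common} for $\mathcal E$ if it belongs to the resolutions of all its
members. For a common leaf $l$, let $\mathcal E(l)$ be the set of labels that $l$
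receives. Unfolding the definition of the connectives shows that the sign of the
set of results depends only on two things:
\begin{itemize}
\item for each common additive vertex, the set of its arguments that are kept by
  some member of $\mathcal E$;
\item for each common leaf $l$, say on the variable $a$, the sign of
  $\mathcal E(l)$ in $I(a)$.
\end{itemize}

\begin{lem}\label{lem:small}
Let $\theta$ be a proof structure on a sequent of size $N$. If $\theta$ is not
hypercoherent, then for some interpretation there is a set of at most $N^2+2N$
experiments of $\theta$ whose set of results has sign $-$.
\end{lem}
\begin{proof}
Take an interpretation $I$ and a finite set $\mathcal E$ of experiments whose
results have sign $-$. Form $\mathcal E_0\subseteq\mathcal E$ by selecting:
\begin{enumerate}
\item for each common additive vertex, and each argument of it kept by some
  member of $\mathcal E$, one such member;
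\item for each common leaf $l$, one member, and a second one with a different
  label at $l$ if $\mathcal E(l)$ is not a singleton;
\item for each ordered pair $(l,l')$ of common leaves on the same variable with
  $\mathcal E(l)\not\subseteq\mathcal E(l')$, one member whose label at $l$ is
  outside $\mathcal E(l')$.
\end{enumerate}
The set $\mathcal E_0$ is non-empty and has at most $N^2+2N$ elements. By (1) and
an induction from the roots, it has the same common vertices as $\mathcal E$, and
keeps the same arguments at the additive ones. By (2), $\mathcal E_0(l)$ is a
singleton exactly when $\mathcal E(l)$ is. By (3), for common leaves on the same
variable, $\mathcal E_0(l)=\mathcal E_0(l')$ implies
$\mathcal E(l)=\mathcal E(l')$.

We can therefore define an interpretation $I_0$ with the same webs as $I$ in the
following way. For each common leaf $l$ on $a$, the set $\mathcal E_0(l)$ has in
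$I_0(a)$ the sign that $\mathcal E(l)$ has in $I(a)$. All other non-singleton
sets have sign $+$. By the observation before the lemma, the results of
$\mathcal E_0$ have sign $-$ under $I_0$.
\end{proof}

\begin{prop}\label{prop:membership}
The sets $\Hypc$, $\Hyp$, $\Cohc$ and $\Coh$ are in $\NEXP$.
\end{prop}
\begin{proof}
A proof structure on a sequent of size $N$ has at most $2^N$ linkings. We guess
such a set of linkings, and check that each valuation is compatible with exactly
one of them. If connectedness is required, we check it by trying all ways of
erasing $\parr$-edges in all linkings.

To test hypercoherence, we search exhaustively for a witness as in
Lemma~\ref{lem:small}. It consists of $O(N^2)$ linkings, of their labels, and of
the signs of at most $N$ sets. After renaming, the labels are integers bounded by
$O(N^3)$. A witness thus has a description of polynomial size, and it can be
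checked in polynomial time given access to $\theta$. For coherence we run the same
search over pairs of experiments. The total time is exponential.
\end{proof}

\subsection{Validity is $\NEXP$-Hard}

In the problem \textsc{succinct 3-colourability}, the input is a circuit
$G(x,x')$ computing the adjacency relation of a graph on $\{0,1\}^n$, and the
question is whether this graph is 3-colourable.

\begin{thm}[Papadimitriou and Yannakakis~\cite{PY86}]
\textsc{Succinct 3-colourability} is $\NEXP$-complete.
\end{thm}

\begin{thm}\label{thm:hardness}
Every set $L$ of sequents with $\Hypc\subseteq L\subseteq\Coh$ is $\NEXP$-hard.
\end{thm}
\begin{proof}
Given $G$, let $\varphi$ be the predicate
\[
(x_0=x_1\;\Rightarrow\;y_0=y_1)\quad\text{and}\quad
(G(x_0,x_1)\;\Rightarrow\;y_0\neq y_1).
\]
For a pair $(f_0,f_1)$, the first condition says that $f_0=f_1$. The second then
says that this function is a proper 3-colouring. So $\varphi$ has a solution
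exactly when the graph is 3-colourable. By Theorem~\ref{thm:encoding}, we have
$\Gamma_\varphi\in\Hypc\subseteq L$ in that case, and $\Gamma_\varphi\notin\Coh$,
hence $\Gamma_\varphi\notin L$, otherwise.
\end{proof}

With Proposition~\ref{prop:membership}, this proves Theorem~\ref{thm:nexp}.

\subsection{Consequences for Deductive Systems}

Cut-free proofs of $\MALL$ can be exponentially large, but their branches are
short. Say that a calculus has \emph{short branches} if it satisfies three
conditions:
\begin{itemize}
\item its rules have a bounded number of premises;
\item their instances can be recognized in polynomial time;
\item every provable sequent has a proof in which the height, and the size of
  every judgement, are bounded by a fixed polynomial in the size of that sequent.
\end{itemize}
The judgements need not be ordinary sequents, and the rules may act at any depth.

Recall also that a \emph{Cook--Reckhow proof system} for a set $L$ is any notion
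of proof that is checkable in polynomial time and proves exactly the members of
$L$~\cite{CR79}. The following corollary is the additive counterpart of the
obstruction found in~\cite{NS23} for pomset logic. Its second part is
unconditional.

\begin{cor}
Let $\Hypc\subseteq L\subseteq\Coh$.
\begin{enumerate}
\item No calculus with short branches proves exactly the sequents of $L$, unless
  $\PSPACE=\NEXP$.
\item There is an $\varepsilon>0$ such that, in every Cook--Reckhow proof system
  for $L$, infinitely many $\Gamma\in L$ have no proof of size at most
  $2^{N^\varepsilon}$, where $N$ is the length of $\Gamma$ as a word.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), a depth-first search for a proof with short branches runs in polynomial
space. So $L$ would be in $\PSPACE$, and Theorem~\ref{thm:hardness} applies.

For (2), the nondeterministic time hierarchy theorem~\cite{SFM78} gives a language
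$K\in\NEXP$ that is not decidable in nondeterministic time $O(2^k)$ on inputs of
length $k$. Choose a reduction from $K$ to $L$ whose outputs have length $O(k^c)$,
and put $\varepsilon=1/(2c)$. Suppose that all but finitely many members of $L$
had proofs of size at most $2^{N^\varepsilon}$. Guessing and checking such a proof
would decide $K$ in nondeterministic time $2^{O(\sqrt k)}$, a contradiction.
\end{proof}

\section{Conclusion}

In the multiplicative fragment, semantic correctness together with connectedness
gives back the sequent calculus. With the additives, it does not even give back
the provable sequents. The cause is isolated in Lemma~\ref{lem:superposition}.
Once two $\with$s in the position~\eqref{eq:shape} both vary, a hypercoherence
accepts the set of points whatever happens elsewhere. Sequentiality is then only
tested with one of the two held fixed, and nothing requires the resulting orders
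to be the same.

\subsection{Related Topics}

\paragraph{Correctness criteria}
The sequentializable proof structures are characterized by the toggling condition
of Hughes and van Glabbeek~\cite{HvG05}; see~\cite{DLTV26} for a recent proof of
sequentialization. Tranquilli's hypercorrectness~\cite{Tra08} is a weaker
condition that characterizes the hypercoherent structures. Our proofs use neither
characterization. Combined with them, our results show that the two criteria
accept different sets of conclusions, even when the linkings are required to be
connected.

\paragraph{Other models}
Full completeness for $\MALL$ has been pursued in other categories, namely
concurrent games~\cite{AM99} and a double gluing of
hypercoherences~\cite{BHS05}. A recent account of this line of work can be found
in~\cite{DHPP26}. The present paper concerns coherence spaces and hypercoherences
themselves, and does not rely on those constructions.

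\paragraph{Ingredients of the reduction}
The reduction uses several known ideas. The use
of tensors as locks that order additive choices goes back to the
$\PSPACE$-hardness proof of Lincoln, Mitchell, Scedrov and Shankar~\cite{LMSS92}.
Passing values along wires is in the style of Kanovich's Horn
encodings~\cite{Kan94}. That quantifiers with restricted dependencies lead to
$\NEXP$ is due to Peterson and Reif~\cite{PR79}. Our conditional locks were
suggested by the classical processes without causal order studied
in~\cite{BW16,AGB17}. In the basic example, no party can act first, but fixing the
output of any one party allows the others to be ordered.

\subsection{Open Problems}

\begin{itemize}
\item Is $\Hypc$ closed under cut? Hypercliques compose, but the composite of two
  proof structures must also have a linking for every valuation.
\item On which classes of sequents do validity and provability coincide? The
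  sequents $\Gamma_\varphi$ are intuitionistic, and none of their $\with$s lies in
  an argument of another additive. These two restrictions together are therefore
  not enough.
\item Lemma~\ref{lem:superposition} can be read as an inference rule with four
  premises whose proofs must agree on their common linkings. Is there a finite
  family of rules of this kind that generates all connected hypercoherent proof
  structures?
\end{itemize}

\end{document}
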